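\documentclass[11pt]{amsart}
\usepackage[margin=0.9in,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\title[The synchronous interchange process]{Aldous' spectral gap identity for the synchronous interchange process on bounded-degree graphs}
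\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the interchange process on a finite graph whose edges are grouped into a bounded number of matchings, with all edges of a matching sharing one clock. This is a random walk on a Cayley graph of the symmetric group whose degree does not grow with the graph. We prove that every large connected graph of bounded degree, with $n$ vertices and spectral gap $\lambda\le(\log n)^{-700}$, admits such a grouping for which Aldous' identity holds exactly: the gap of the $n$-particle system equals $\lambda$. Without any assumption on $\lambda$, we show that the gap is $\lambda$ and the mixing time is $\lambda^{-1}+n$, up to powers of $\log n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns the number of independent clocks that a conservative particle system needs in order to relax as quickly as one of its particles. The system is the \emph{interchange process}. Each vertex of a finite graph holds a labeled particle, each edge carries its own Poisson clock, and two particles trade places when the edge between them rings. A single particle performs a random walk, so the spectral gap of the system is at most the gap of that walk. Aldous conjectured that the two gaps always coincide. This was known for the complete graph \cite{DS81} and for trees \cite{HJ96} before Caputo, Liggett and Richthammer \cite{CLR10} proved it in general by means of their octopus inequality.

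In algebraic terms, the theorem says that a Cayley graph of the symmetric group $\mathfrak S_n$ generated by transpositions has the same gap as its Schreier graph on $n$ points. Much work has since gone into finding out which other generating sets share this property. It holds for initial reversals \cite{Ces09} and for several families of block shuffles \cite{AKP25}, and a variant holds for conjugacy classes \cite{PP20}; see \cite{CQS26} for a recent account. In all these results the number of generators grows with $n$.

With a bounded number of generators the particles are forced to move together, and the identity can fail badly. Take the transposition $(1\,2)$ and the cycle $(1\,2\,\cdots\,n)$. One particle has gap of order $n^{-2}$. But the cyclic distance between two particles changes only when one of them is at site $1$ or $2$, so the gap of the whole system is $O(n^{-3})$. On the positive side, Kassabov \cite{Kas07} constructed bounded generating sets of $\mathfrak S_n$ whose gap stays away from zero. There the one-particle graph is an output of an algebraic construction and cannot be chosen.

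In this article we prescribe the one-particle graph $G$ and ask for a bounded number of clocks. Color the edges of $G$ so that adjacent edges get different colors, and give each \emph{color} a rate-$1$ clock. When it rings, all the edges of that color exchange their particles at once. We call this the \emph{synchronous interchange process}; its generator is given in \eqref{eq:gen}. Whatever the coloring, each particle performs the same random walk as before. The problem is the following.

\begin{quote}
\emph{Can a graph of bounded degree be colored with boundedly many colors so that the synchronous process satisfies Aldous' identity?}
\end{quote}

We know of no earlier result in this direction, even for the path and even up to a constant factor. We answer the question affirmatively for all graphs that are not within a polylogarithmic factor of being expanders.

\begin{remark}
The two extreme colorings are instructive. If every edge has its own color, we recover the setting of \cite{CLR10}. If the path is colored alternately with two colors, the moves generate a dihedral group, and for $n\ge4$ the gap is $0$.
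\end{remark}

\subsection{Results at a glance}

Let $G$ be connected, with $n$ vertices, maximum degree at most $\Delta$, and spectral gap $\lambda$. We construct one coloring, with a number of colors depending only on $\Delta$, for which both results below hold.

\subsubsection{Spectral gap (Aldous' identity, Theorem \ref{thm:gap})}

If $\lambda\le(\log n)^{-700}$, then the gap of the synchronous process is exactly $\lambda$. This covers, for large $n$, boxes and tori of any fixed dimension, all trees and planar graphs of bounded degree, and the graph approximations of the Sierpinski gasket. The proof also bounds the spectrum in each irreducible representation: an excitation involving $\ell$ particles, for $\ell$ not too large, costs at least $(1-o(1))\ell\lambda$ or at least $(\log n)^{-700}$.

The argument has two steps. First we write a binary word into the coloring, in such a way that every site can be recognized from the $O(\log n)$ letters near it. Using commutators, we then show that a vector which is almost fixed by the few synchronous moves is almost fixed by \emph{independent} local moves (\S\ref{sec:rl}). This replacement loses a power of $\log n$, which is harmless in representations that involve many particles. Second, for few particles, we remove the loss altogether by testing the eigenvalue equation against slowly varying functions of independent particles (\S\ref{sec:low}).

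\subsubsection{Mixing time (Theorem \ref{thm:mix})}

For every $G$, the mixing time of the synchronous process is $\lambda^{-1}+n$ up to powers of $\log n$. Both terms are necessary for any bounded coloring: the first is the relaxation time of one particle, and the second is the time needed to supply enough random bits. On the torus of dimension $d$ the first term is the larger one for $d=1$, and the second for $d\ge3$.

\subsubsection{Generalizations and open problems}

Our method does not settle the question for expanders. There it gives only a gap of order at least $(\log n)^{-8}$. We return to this in \S\ref{sec:gen}, where we also treat refinements of the coloring and the exclusion process. No effort has been made to optimize the exponents.

\subsection*{Organization of the paper}

The model is defined in \S\ref{sec:model}. The results on the spectral gap and on the mixing time are stated in \S\ref{sec:gapstat} and \S\ref{sec:mixstat}. In \S\ref{sec:rl} we construct the coloring and prove the replacement lemmas. Theorem \ref{thm:gap} is proved in \S\ref{sec:gapproof}, and Theorem \ref{thm:mix} in \S\ref{sec:mixproof}. Extensions are discussed in \S\ref{sec:gen}. Appendix \ref{app:word} supplies the binary word used in the construction.

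\section{Model}\label{sec:model}

\subsection{Graphs and colorings}

Fix $\Delta\ge2$. Throughout, $G=(V,E)$ is a connected simple graph with $|V|=n$ and maximum degree at most $\Delta$, and $\dist$ is its graph distance. The Laplacian is
\[
(Lu)(x)=\sum_{y\sim x}\bigl(u(x)-u(y)\bigr),
\]
and $\lambda>0$ denotes its smallest nonzero eigenvalue. All inner products on function spaces are taken with respect to counting measure. The letters $C$ and $c$ stand for positive constants that depend only on $\Delta$ and may change from line to line. We assume that $n$ is larger than some $n_0(\Delta)$.

Write $\tau_{xy}\in\Sym(V)$ for the transposition of $x$ and $y$, and $\tau_e=\tau_{xy}$ for an edge $e=\{x,y\}$. For a matching $M\subset E$ put $s_M=\prod_{e\in M}\tau_e$. A \emph{$k$-coloring} $\chi$ is a partition of $E$ into at most $k$ matchings, its color classes. The involution attached to the class of color $\alpha$ is denoted by $s_\alpha$.

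\subsection{Synchronous interchange process on a colored graph}

The synchronous interchange process is the continuous-time random walk on $\Sym(V)$ that multiplies by each $s_\alpha$ at rate $1$. Its generator is $-\cL$, while that of the usual interchange process is $-\cH$, where
\begin{equation}\label{eq:gen}
\cL=\sum_\alpha(1-s_\alpha),\qquad \cH=\sum_{e\in E}(1-\tau_e).
\end{equation}
We regard $\cL$ and $\cH$ as elements of the group algebra. They act as nonnegative operators in every representation, by which we always mean a finite-dimensional real orthogonal representation of $\Sym(V)$. The Dirichlet form of a vector $f$ is
\[
\cD(f)=\langle f,\cL f\rangle=\frac12\sum_\alpha\|f-s_\alpha f\|^2 .
\]
Since each edge has exactly one color,
\begin{equation}\label{eq:one}
\sum_\alpha(1-s_\alpha)=L\qquad\text{on }\R^V .
\end{equation}
We denote by $\gap(\chi)$ the second smallest eigenvalue, counted with multiplicity, of $\cL$ in the regular representation.

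\section{Spectral gap: Statement of results}\label{sec:gapstat}

We first recall some representation theory (\S\ref{sec:rep}), then state the theorem (\S\ref{sec:thm}) and explain why it should hold (\S\ref{sec:heur}).

\subsection{Irreducible representations and their levels}\label{sec:rep}

The irreducible representations $S^\mu$ of $\Sym(V)$ are indexed by the partitions $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of $n$; see \cite{Sag01}.

\begin{definition}
The \emph{level} of $\mu$ is $\ell=n-\mu_1$. The smallest eigenvalue of $\cL$ on $S^\mu$ is denoted by $\gamma_\mu$.
\end{definition}

Level $0$ is the trivial representation. The only partition of level $1$ is $(n-1,1)$, and $\gamma_{(n-1,1)}=\lambda$ by \eqref{eq:one}. Hence
\begin{equation}\label{eq:gapmin}
\gap(\chi)=\min_{\mu\ne(n)}\gamma_\mu\le\lambda .
\end{equation}

Let $\cT_\ell=\R^{V^\ell}$, with $\Sym(V)$ acting on all coordinates at once. Let $\cT^\circ_\ell\subset\cT_\ell$ be the invariant subspace of functions supported on tuples with distinct entries.

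\begin{lemma}\label{lem:rep}
Let $\mu$ have level $\ell\ge1$.
\begin{enumerate}
\item\label{rep1} The element $\sum_{\{x,y\}\subset V}(1-\tau_{xy})$ acts on $S^\mu$ as a scalar, which is at least $n\ell/2$.
\item\label{rep2} The space $\cT_\ell^\circ$ contains a copy of $S^\mu$. Every function in such a copy has sum zero in each coordinate, when the other coordinates are fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
By Frobenius' formula \cite{DS81}, the sum of all transpositions acts on $S^\mu$ as the scalar
\[
\sum_i\sum_{j\le\mu_i}(j-i)\le\sum_i\frac{\mu_i(\mu_i-1)}2\le\frac{n(\mu_1-1)}2 .
\]
Subtracting from $n(n-1)/2$ gives \eqref{rep1}. By Young's rule \cite[\S2.11]{Sag01}, $S^\mu$ occurs in $\cT_j^\circ$ if and only if $\mu_1\ge n-j$. Summation over one coordinate is an equivariant map from $\cT_\ell^\circ$ to $\cT_{\ell-1}^\circ$, and the latter does not contain $S^\mu$. This gives \eqref{rep2}.
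\end{proof}

\subsection{Aldous' identity}\label{sec:thm}

\begin{theorem}[Spectral gap]\label{thm:gap}
For every $\Delta$ there are $k,n_0$ and $c>0$ with the following property. Every connected graph with $n\ge n_0$ vertices and maximum degree at most $\Delta$ has a $k$-coloring $\chi$ such that, for each partition $\mu$ of level $\ell\ge1$,
\begin{align}
\gamma_\mu&\ge c\,\min\Bigl\{\frac{\ell\lambda}{(\log n)^{8}},\ \frac1{(\log n)^{6}}\Bigr\},\label{eq:all}\\
\gamma_\mu&\ge\min\Bigl\{\Bigl(1-\frac1{\log n}\Bigr)\ell\lambda,\ \frac1{(\log n)^{700}}\Bigr\}\qquad\text{if }\ell\le(\log n)^9.\label{eq:low}
\end{align}
Moreover,
\begin{equation}\label{eq:aldous}
\gap(\chi)=\lambda\qquad\text{whenever}\quad\lambda\le(\log n)^{-700}.
\end{equation}
\end{theorem}

\begin{remark}
Since $\operatorname{diam}(G)\le C\lambda^{-1/2}\log n$ \cite{AM85}, the hypothesis in \eqref{eq:aldous} holds as soon as the diameter exceeds $(\log n)^{352}$. It also holds for all large planar graphs of bounded degree, for which $\lambda\le C/n$ \cite{ST07}. For graphs with fewer than $n_0$ vertices one may give each edge its own color and apply \cite{CLR10}, so \eqref{eq:aldous} needs no lower bound on $n$ after $k$ is enlarged.
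\end{remark}

\subsection{Heuristics for the identity}\label{sec:heur}

Consider two particles, and an eigenfunction $u$ of $L$ with eigenvalue $\lambda$. A direct computation gives
\[
\cL(u\otimes u)=2\lambda\,u\otimes u-\sum_\alpha(u-s_\alpha u)\otimes(u-s_\alpha u).
\]
The first term is what independent particles would give. The second is caused by the shared clocks. Its norm is in general of order $\lambda$, so it is not a small perturbation.

However, the second term changes sign when \emph{one} of the two particles is moved across its edge of color $\alpha$. Suppose we knew that a slow eigenfunction $f$ of $\cL$ hardly changes when a single particle takes a step. Then $f$ would be almost orthogonal to the second term, and its eigenvalue would have to be close to $2\lambda$ or larger.

The role of the coloring is to provide this information. It lets the synchronous moves imitate independent ones at a cost that is a power of $\log n$. When $\lambda^{-1}$ is much larger than this cost, the particles decouple before any of them has relaxed.

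\section{Mixing time: Statement of results}\label{sec:mixstat}

Let $p_t$ be the law at time $t$ of the synchronous process started from the identity, and let $d(t)$ be its total variation distance from the uniform measure on $\Sym(V)$. Set $t_{\rm mix}=\inf\{t:d(t)\le1/4\}$.

\begin{theorem}[Mixing time]\label{thm:mix}
For the coloring of Theorem \ref{thm:gap},
\[
c\Bigl(\frac1\lambda+n\log n\Bigr)\le t_{\rm mix}\le C\Bigl(\frac{(\log n)^9}{\lambda}+n(\log n)^7\Bigr).
\]
The lower bound holds for every $k$-coloring, with $c$ depending only on $k$.
\end{theorem}

\begin{remark}[Comparison with independent clocks]
The usual interchange process mixes in time $\lambda^{-1}$ up to powers of $\log n$ on graphs of bounded degree \cite{AK20}; see also \cite{Alo26}. So when $\lambda\le1/n$, replacing $|E|$ clocks by boundedly many changes the mixing time by at most such a factor.
\end{remark}

\section{Replacement lemmas}\label{sec:rl}

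The goal of this section is Lemma \ref{lem:replace}, which replaces a vector of small energy for $\cL$ by a nearby vector of small energy for $\cH$. General inequalities are collected in \S\ref{sec:func}. The coloring is constructed in \S\ref{sec:col}, and its key property is proved in \S\ref{sec:DF}.

\subsection{Functional inequalities}\label{sec:func}

For a vector $f$ in a representation and $\sigma\in\Sym(V)$, put
\[
d_f(\sigma)=\|f-\sigma f\| .
\]
Then $d_f(\sigma\sigma')\le d_f(\sigma)+d_f(\sigma')$ and $d_f(\sigma^{-1})=d_f(\sigma)$. If $\Gamma$ is a subgroup and $P_\Gamma=|\Gamma|^{-1}\sum_{\sigma\in\Gamma}\sigma$ is the projection onto its fixed vectors, then
\begin{equation}\label{eq:proj}
\|f-P_\Gamma f\|\le\max_{\sigma\in\Gamma}d_f(\sigma)\le2\|f-P_\Gamma f\| .
\end{equation}

The first lemma is the two-neighbor case of the octopus inequality \cite{HJ96,CLR10}. Chen \cite{Che26} states it in this metric form for the exclusion process, and uses it to rederive his moving particle lemma \cite{Che17}.

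\begin{lemma}[Transposition pseudometric]\label{lem:metric}
For every $f$, the function $\delta(x,y)=d_f(\tau_{xy})$, with $\delta(x,x)=0$, is a pseudometric on $V$.
\end{lemma}

\begin{proof}
Fix distinct $x,y,z$, and decompose the representation orthogonally into irreducible representations of $\Sym(\{x,y,z\})$. By Minkowski's inequality it is enough to check $\delta(x,y)\le\delta(x,z)+\delta(z,y)$ in each of them. In the trivial and sign representations the three distances are equal. The remaining one consists of the vectors $w\in\R^{\{x,y,z\}}$ with sum zero, and there $\delta(x,y)=\sqrt2\,|w_x-w_y|$.
\end{proof}

The next lemma is a variant of the comparison theorem of Alon and Kozma \cite{AK20}. We derive it from Bourgain's embedding theorem \cite{Bou85}: for any pseudometric $\delta$ on $n$ points there is a map $\Psi$ into a Euclidean space with
\[
\delta(x,y)\le\|\Psi(x)-\Psi(y)\|\le C(\log n)\,\delta(x,y).
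\]

\begin{lemma}[Comparison with the complete graph]\label{lem:mf}
If $\mu$ has level $\ell$ and $\varphi\in S^\mu$, then
\[
\langle\varphi,\cH\varphi\rangle\ge\frac{c\,\ell\lambda}{(\log n)^2}\,\|\varphi\|^2 .
\]
\end{lemma}

\begin{proof}
Apply Bourgain's theorem to $\delta(x,y)=d_\varphi(\tau_{xy})$. The Poincar\'e inequality on $G$, used in each coordinate of $\Psi$, gives
\[
\frac\lambda n\sum_{\{x,y\}\subset V}\delta(x,y)^2
\le\sum_{\{x,y\}\in E}\|\Psi(x)-\Psi(y)\|^2
\le C(\log n)^2\sum_{\{x,y\}\in E}\delta(x,y)^2 .
\]
Since $\delta(x,y)^2=2\langle\varphi,(1-\tau_{xy})\varphi\rangle$, the claim follows from Lemma \ref{lem:rep}-\eqref{rep1}.
\end{proof}

We also need the detectability lemma of \cite{AALV09}. The short proof below is that of \cite{AAV16}.

\begin{lemma}[Detectability lemma]\label{lem:DL}
Let $R_1,\dots,R_J$ be orthogonal projections. Put $f_0=f$, $f_j=R_jf_{j-1}$ and $a_j=\|f_{j-1}-f_j\|$. Then $\sum_ja_j^2=\|f\|^2-\|f_J\|^2$, and for each $i$,
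\[
\|(1-R_i)f_J\|\le\sum_{j>i\,:\,R_jR_i\ne R_iR_j}a_j .
\]
\end{lemma}

\begin{proof}
The first claim is Pythagoras' theorem. For the second, follow $\|(1-R_i)f_j\|$ as $j$ increases from $i$, where it vanishes. At step $j$ it grows by at most $a_j$, and it does not grow at all if $R_j$ commutes with $R_i$.
\end{proof}

\begin{lemma}[Pointwise bound]\label{lem:point}
For $u\in\R^V$, $y\in V$ and any integer $1\le R\le n$,
\[
u(y)^2\le\frac2R\|u\|^2+2R\langle u,Lu\rangle .
\]
\end{lemma}

\begin{proof}
Take a connected set of $R$ vertices containing $y$. It contains a vertex $z$ with $u(z)^2\le\|u\|^2/R$. Cauchy--Schwarz along a simple path from $y$ to $z$ inside the set gives $(u(y)-u(z))^2\le R\langle u,Lu\rangle$.
\end{proof}

\subsection{Construction of the coloring}\label{sec:col}

The cube of a connected graph has a Hamiltonian path \cite{Kar68}. We may therefore identify $V$ with $\{1,\dots,n\}$ in such a way that $\dist(i,i+1)\le3$ for all $i<n$. Put $t_i=\tau_{i,i+1}$. We define a set $\cS$ of auxiliary involutions, made of three families.

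\subsubsection*{Ends.}
The set $\cS$ contains $t_1,t_2$ and $t_{n-4},\dots,t_{n-1}$.

\subsubsection*{Cells.}
Fix $r\in\{1,\dots,6\}$. The \emph{$r$-cells} are the intervals $\{i,\dots,i+5\}\subset V$ with $i\equiv r\pmod 6$. Let $N$ be their number. Each cell is identified with $\{1,\dots,6\}$ in increasing order.

Let $T'$ exchange the first cell with the second, the third with the fourth, and so on. Let $T''$ exchange the second with the third, the fourth with the fifth, and so on. Both preserve the order inside cells. On the set of cells, $T=T'T''$ is a product of all adjacent transpositions, each used once, so it is an $N$-cycle. We index the cells by $q\in\mathbb Z/N\mathbb Z$ so that $T$ maps cell $q$ to cell $q+1$.

A \emph{mask} is an element $\xi\in\{0,1\}^{\mathbb Z/N\mathbb Z}$. For $g\in\mathfrak S_6$, let $g^\xi\in\Sym(V)$ act as $g$ on every cell $q$ with $\xi_q=1$, and as the identity elsewhere. Then
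\begin{equation}\label{eq:shift}
T^{-j}g^\xi T^j=g^{\xi'},\qquad\text{where }\xi'_q=\xi_{q+j}.
\end{equation}
Let $m$ be the power of $2$ in $[2\log_2n,\,4\log_2n)$. By Appendix \ref{app:word} there is a mask $\beta$ whose $N$ windows $(\beta_q,\dots,\beta_{q+m-1})$ are all different. Put $g_0=(1\,2)(3\,4)$, and let $\mathbf 1$ be the mask of all ones. For each of the six values of $r$, we place in $\cS$ the involutions
\[
T',\qquad T'',\qquad g_0^\beta,\qquad g^{\mathbf 1}\ \text{ for every transposition }g\in\mathfrak S_6 .
\]

\subsubsection*{Edges.}
For an edge $e=\{x,y\}$ with $x<y$, put $x_e=x$ and $U_e=\{x,x+1,y\}$. Let $\rho_e=\tau_{x+1,y}$, understood as the identity if $y=x+1$. Each vertex lies in at most $2\Delta$ of the sets $U_e$. So we can partition $E$ into classes $E_1,\dots,E_{6\Delta}$ such that the sets $U_e$ within a class are disjoint. In particular each $E_p$ is a matching. We place $\rho_p=\prod_{e\in E_p}\rho_e$ in $\cS$ for every $p$. Note that
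\begin{equation}\label{eq:conj}
s_M=\rho_p\Bigl(\prod_{e\in M}t_{x_e}\Bigr)\rho_p\qquad\text{for all }M\subset E_p .
\end{equation}

Altogether $|\cS|\le C$, and every $\sigma\in\cS$ is an involution with $\dist(x,\sigma x)\le18$ for all $x$.

\begin{lemma}\label{lem:color}
There is a $k$-coloring, with $k=k(\Delta)$, such that $d_f(\sigma)\le C\sqrt{\cD(f)}$ for every $\sigma\in\cS$ and every vector $f$.
\end{lemma}

\begin{proof}
Let $\sigma\in\cS$, and join the two points of each of its $2$-cycles by a geodesic. Each geodesic meets at most $C$ others, so the geodesics split into at most $C$ families of vertex-disjoint paths. The transposition of the ends of a path with edges $e_1,\dots,e_j$ equals
\[
\tau_{e_1}\cdots\tau_{e_{j-1}}\tau_{e_j}\tau_{e_{j-1}}\cdots\tau_{e_1}.
\]
Carrying this out in parallel within each family, we write $\sigma$ as a product of at most $C$ involutions $s_M$, with $M$ a matching of $G$.

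Let $\mathcal M$ be the collection of all matchings so obtained, for all $\sigma\in\cS$; then $|\mathcal M|\le C$. Give the edge $e$ the color consisting of the index $p$ with $e\in E_p$ and the list of those $M\in\mathcal M$ that contain $e$. This is a $k$-coloring with $k=6\Delta\cdot2^{|\mathcal M|}$. Each $M\in\mathcal M$ is a union of color classes, so each $\sigma\in\cS$ is a product of at most $C$ generators $s_\alpha$. Finally, $d_f(s_\alpha)^2\le2\cD(f)$.
\end{proof}

From now on $\chi$ is this coloring.

\subsection{Dirichlet form estimates}\label{sec:DF}

There are too many masks for each $g^\xi$ to be a short word in the generators. Nevertheless, all of them move $f$ only a little. The proof combines two known devices: commutators compute products of bits, as in Barrington's theorem \cite{Bar89}, and a distribution of small bias controls a whole abelian group \cite{NN93}. Controlling a large subgroup through few elements is also the strategy of \cite{Kas07}.

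\begin{lemma}[Independent moves in cells]\label{lem:mask}
For every $r$, every mask $\xi$ and every vector $f$,
\[
d_f(g_0^\xi)\le C(\log n)^3\sqrt{\cD(f)} .
\]
\end{lemma}

\begin{proof}
Call $g\in\mathfrak S_6$ a \emph{double transposition} if it is conjugate to $g_0$. Every such $g$ can be written as
\begin{equation}\label{eq:comm}
g=g_1g_2g_1g_2
\end{equation}
with double transpositions $g_1,g_2$. Indeed, $(1\,2)(3\,4)$ and $(1\,3)(5\,6)$ have a product of cycle type $(4,2)$, whose square is $(1\,3)(2\,4)$, and the general case follows by conjugation.

For $j\ge1$ put $w_q^j=(\beta_q,\dots,\beta_{q+j-1})$. Let $D_j$ be the maximum of $d_f(g^\xi)$ over all double transpositions $g$ and all masks of the form $\xi_q=u(w^j_q)$, with $u:\{0,1\}^j\to\{0,1\}$. By the choice of $\beta$, every mask has this form when $j=m$. So we must bound $D_m$.

When $j=1$ the possible masks are $0$, $\beta$, $\mathbf 1$ and $\mathbf 1-\beta$. The corresponding $g^\xi$ are products of boundedly many elements of $\cS$. By Lemma \ref{lem:color},
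\begin{equation}\label{eq:base}
D_1+2d_f(T)\le C\sqrt{\cD(f)} .
\end{equation}

We now pass from $j$ to $2j$. Fix a double transposition $g$. For $u,v:\{0,1\}^j\to\{0,1\}$ define masks by $\xi'_q=u(w_q^j)$ and $\xi''_q=v(w^j_{q+j})$, and let $\xi'\xi''$ be their pointwise product. Since $g_1$ and $g_2$ are involutions, \eqref{eq:comm} gives, cell by cell,
\[
g^{\xi'\xi''}=g_1^{\xi'}g_2^{\xi''}g_1^{\xi'}g_2^{\xi''}.
\]
We have $d_f(g_1^{\xi'})\le D_j$, and $d_f(g_2^{\xi''})\le D_j+2j\,d_f(T)$ by \eqref{eq:shift}. Therefore
\begin{equation}\label{eq:rankone}
d_f(g^{\xi'\xi''})\le4D_j+4j\,d_f(T).
\end{equation}

Let $\Gamma$ be the group of all $g^\xi$ with $\xi_q$ a function of $w_q^{2j}=(w_q^j,w_{q+j}^j)$. It is a quotient of the additive group of matrices over $\mathbb F_2$ whose rows and columns are indexed by $\{0,1\}^j$. The element $g^{\xi'\xi''}$ is the image of the matrix $uv^{\mathsf T}$. Hence each nontrivial character $\zeta$ of $\Gamma$ satisfies
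\[
\zeta(g^{\xi'\xi''})=(-1)^{u^{\mathsf T}Sv}
\]
for some nonzero matrix $S$. Choose $u$ and $v$ independently and uniformly. Then $Sv\ne0$ with probability at least $1/2$, so $u^{\mathsf T}Sv=1$ with probability at least $1/4$. Write $f=\sum_\zeta f_\zeta$ for the orthogonal decomposition of $f$ along the characters of $\Gamma$. We obtain
\[
\mathbb E\bigl[d_f(g^{\xi'\xi''})^2\bigr]
=\sum_\zeta4\,\mathbb P\bigl(\zeta(g^{\xi'\xi''})=-1\bigr)\|f_\zeta\|^2
\ge\|f-P_\Gamma f\|^2 .
\]
Together with \eqref{eq:proj} and \eqref{eq:rankone}, this yields $D_{2j}\le8D_j+8j\,d_f(T)$. Consequently
\[
D_{2j}+4j\,d_f(T)\le8\bigl(D_j+2j\,d_f(T)\bigr).
\]
Iterating $\log_2m$ times and using \eqref{eq:base}, we find $D_m\le Cm^3\sqrt{\cD(f)}$.
\end{proof}

Let $\cA$ be the set of all products of pairwise disjoint transpositions of the form $t_i$.

\begin{lemma}[Independent moves along the path]\label{lem:path}
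For every $\sigma\in\cA$ and every vector $f$,
\[
d_f(\sigma)\le C(\log n)^3\sqrt{\cD(f)} .
\]
\end{lemma}

\begin{proof}
Splitting $\sigma$ into two factors, we may assume that $\sigma=\prod_{i\in I}t_i$, where all $i\in I$ have the parity of some $i_0\in\{1,2\}$. The $t_i$ of this parity commute. Let $\xi_i$ be the parity of $|I\cap[i+2,n]|$. Then
\[
\sigma=t_{i_0}^{|I|}\prod_{\substack{i\equiv i_0\ (\mathrm{mod}\ 2)\\ 1\le i\le n-3}}(t_it_{i+2})^{\xi_i}.
\]
If $i\le n-5$, then $t_it_{i+2}$ is $g_0$ acting on the cell $\{i,\dots,i+5\}$. Grouping these indices by their residue modulo $6$ gives three factors of the form $g_0^\xi$, which are controlled by Lemma \ref{lem:mask}. What remains is a product of at most three transpositions from $\cS$.
\end{proof}

\subsection{Replacement by a block function}

For an integer $1\le K\le n$, fix a partition of $V=\{1,\dots,n\}$ into intervals with between $K$ and $2K$ elements, which we call \emph{$K$-blocks}. Let $Y_K$ be the group of permutations that preserve every $K$-block.

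\begin{lemma}[Replacement lemma]\label{lem:replace}
For every vector $f$ and every $K$ there is a $Y_K$-invariant vector $\varphi$, in the same representation, such that $\|\varphi\|\le\|f\|$ and
\[
\|f-\varphi\|^2+\langle\varphi,\cH\varphi\rangle\le CK^5(\log n)^6\,\cD(f).
\]
\end{lemma}

\begin{proof}
Put $p_*=6\Delta+1$. For $p<p_*$ let $P_p$ be the projection associated with the group $\{s_M:M\subset E_p\}$, and let $P_{p_*}=P_{Y_K}$.

By \eqref{eq:conj}, each $s_M$ with $M\subset E_p$ is an element of $\cA$ conjugated by $\rho_p\in\cS$. A permutation of a block is a product of at most $2K^2$ adjacent transpositions. Treating all blocks in parallel, we see that each element of $Y_K$ is a product of at most $2K^2$ elements of $\cA$. By Lemmas \ref{lem:color} and \ref{lem:path} and by \eqref{eq:proj},
\[
\omega:=\sum_{p\le p_*}\|f-P_pf\|\le CK^2(\log n)^3\sqrt{\cD(f)} .
\]
Let $F_0=f$ and $F_p=P_pF_{p-1}$, and set $\varphi=F_{p_*}$. This vector is $Y_K$-invariant and has norm at most $\|f\|$. Since $\|f-F_p\|\le\|f-P_pf\|+\|f-F_{p-1}\|$, we have $\|f-F_p\|\le\omega$ for all $p$. In particular $\|f-\varphi\|\le\omega$, and
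\begin{equation}\label{eq:drop}
\|f\|^2-\|\varphi\|^2=\sum_{p\le p_*}\|F_{p-1}-F_p\|^2\le4p_*\omega^2 .
\end{equation}

For $p<p_*$, the projection $P_p$ is the product of the commuting projections $R_e=(1+\tau_e)/2$ over $e\in E_p$. Likewise $P_{p_*}$ is the product of the projections $P_{\Sym(B)}$ over the blocks $B$. Apply Lemma \ref{lem:DL} to the list of all these factors, in the order in which they act on $f$. Two factors commute if the underlying edges or blocks are disjoint. An edge meets at most $2\Delta$ other edges and blocks, and an edge or block meets at most $2K\Delta$ edges. By Cauchy--Schwarz,
\[
\langle\varphi,\cH\varphi\rangle=2\sum_{e\in E}\|(1-R_e)\varphi\|^2\le8K\Delta^2\bigl(\|f\|^2-\|\varphi\|^2\bigr).
\]
Combining this with \eqref{eq:drop} proves the lemma.
\end{proof}

\section{Spectral gap of the synchronous process}\label{sec:gapproof}

In this section we prove Theorem \ref{thm:gap}. Fix a partition $\mu$ of level $\ell\ge1$, and abbreviate $\gamma=\gamma_\mu$. Let $f\in S^\mu$ be a unit vector with $\cL f=\gamma f$, so that $\cD(f)=\gamma$.

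\subsection{A bound at all levels}\label{sec:all}

Apply Lemma \ref{lem:replace} with $K=1$. It gives $\varphi\in S^\mu$ with
\[
\|f-\varphi\|^2+\langle\varphi,\cH\varphi\rangle\le C(\log n)^6\gamma .
\]
If the right-hand side exceeds $1/4$, then $\gamma\ge c(\log n)^{-6}$. Otherwise $\|\varphi\|\ge1/2$, and Lemma \ref{lem:mf} gives $\gamma\ge c\,\ell\lambda(\log n)^{-8}$. This proves \eqref{eq:all}. In particular $\gamma>0$.

\subsection{The sharp bound at low levels}\label{sec:low}

For $\ell=1$ we have $\gamma=\lambda$, so \eqref{eq:low} is clear. It remains to prove the following.

\begin{proposition}\label{prop:low}
If $2\le\ell\le(\log n)^9$ and $\gamma\le(\log n)^{-700}$, then $\gamma\ge(1-1/\log n)\,\ell\lambda$.
\end{proposition}

By Lemma \ref{lem:rep}-\eqref{rep2} we may take $f\in\cT_\ell^\circ\subset\cT_\ell=(\R^V)^{\otimes\ell}$, with sum zero in each coordinate. Let $L_i$ denote $L$ acting on the $i$th coordinate, and put
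\[
H_0=L_1+\dots+L_\ell .
\]
Thus $-H_0$ generates $\ell$ independent random walks. We cannot expect $\langle f,H_0f\rangle$ to be of order $\gamma$, because $f$ drops to zero whenever two coordinates coincide. The first step is to fill in these values.

\subsubsection{Extension to independent particles}

\begin{lemma}\label{lem:ext}
There is a constant $C_1$ such that, with $\theta=C_1(\log n)^{96}\gamma$, some $\psi\in\cT_\ell$ satisfies
\[
\langle\psi,H_0\psi\rangle\le\theta,\qquad\|f-\psi\|\le C(\log n)^{-142}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:replace} in the representation $\cT_\ell^\circ$ with $K=2\ell^2$. Since $K^5\le32(\log n)^{90}$, for a suitable $C_1$ we get a $Y_K$-invariant $\varphi\in\cT_\ell^\circ$ with
\begin{equation}\label{eq:phi}
\|\varphi\|\le1,\qquad\|f-\varphi\|^2\le\theta,\qquad2\langle\varphi,\cH\varphi\rangle\le\theta .
\end{equation}
For any blocks $B_1,\dots,B_\ell$, not necessarily different, $Y_K$ acts transitively on the tuples in $B_1\times\dots\times B_\ell$ with distinct entries. So $\varphi$ is constant on these tuples. Define $\psi$ to be this constant on all of $B_1\times\dots\times B_\ell$. The proportion of tuples in the product that have a repeated entry is at most $\binom\ell2/K\le1/2$. Hence $\|\psi\|^2\le2$.

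We next bound the energy. For an edge $\{y,z\}$, an index $i$ and $\hat x=(x_j)_{j\ne i}$, write $(\hat x,y)$ for the tuple with $y$ in position $i$. Call $\hat x$ \emph{admissible} if its entries are distinct and differ from $y$ and $z$. Within any product of $\ell-1$ blocks, the difference $\psi(\hat x,y)-\psi(\hat x,z)$ is constant, and the proportion of inadmissible $\hat x$ is at most $\bigl(\binom{\ell-1}2+2(\ell-1)\bigr)/K\le1/2$. Therefore
\begin{align*}
\sum_i\sum_{\hat x}\bigl(\psi(\hat x,y)-\psi(\hat x,z)\bigr)^2
&\le2\sum_i\sum_{\hat x\text{ admissible}}\bigl(\varphi(\hat x,y)-\varphi(\hat x,z)\bigr)^2\\
&\le\|\varphi-\tau_{yz}\varphi\|^2 .
\end{align*}
Summing over the edges gives $\langle\psi,H_0\psi\rangle\le2\langle\varphi,\cH\varphi\rangle\le\theta$.

Finally, $\psi-\varphi$ is the restriction of $\psi$ to the tuples with a repeated entry. For $i<j$, fix all coordinates but the $i$th, and apply Lemma \ref{lem:point} at the point $y=x_j$. Summing over the fixed coordinates, we get
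\[
\sum_{x:\,x_i=x_j}\psi(x)^2\le\frac2R\|\psi\|^2+2R\langle\psi,L_i\psi\rangle\le\frac4R+2R\theta .
\]
We have $\theta\le C_1(\log n)^{-604}$. Take $R=\lceil(\log n)^{302}\rceil$, which is at most $n$ for $n\ge n_0$. Then
\[
\|\psi-\varphi\|^2\le C\ell^2(\log n)^{-302}\le C(\log n)^{-284},
\]
and the lemma follows from \eqref{eq:phi}.
\end{proof}

\subsubsection{The error made by sharing clocks}

On $\R^V$, the operator $h_\alpha=(1-s_\alpha)/2$ is an orthogonal projection, and $L=2\sum_\alpha h_\alpha$ by \eqref{eq:one}. Let $h_{\alpha,i}$ denote $h_\alpha$ acting on the $i$th coordinate, and put
\[
N_\alpha=h_{\alpha,1}+\dots+h_{\alpha,\ell}.
\]
This is a sum of commuting projections, so its spectrum lies in $\{0,\dots,\ell\}$. On $\cT_\ell$ the involution $s_\alpha$ acts as $\prod_i(1-2h_{\alpha,i})=(-1)^{N_\alpha}$, while $H_0=2\sum_\alpha N_\alpha$. Hence we have the exact formula
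\begin{equation}\label{eq:error}
\cL=H_0-\sum_\alpha W_\alpha,\qquad W_\alpha=2N_\alpha-1+(-1)^{N_\alpha}=4\Bigl\lfloor\frac{N_\alpha}2\Bigr\rfloor .
\end{equation}
Note that $W_\alpha$ vanishes on the eigenspaces where $N_\alpha\le1$, and that
\begin{equation}\label{eq:W}
0\le W_\alpha\le2N_\alpha(N_\alpha-1)=2\sum_{i\ne j}h_{\alpha,i}h_{\alpha,j}.
\end{equation}

Put $\Lambda=16\theta$. Let $\pi$ be the spectral projection of $L$ onto $[0,\Lambda]$, and let $\Pi=\pi^{\otimes\ell}$. Our test function is $g=\Pi f$.

\begin{lemma}\label{lem:test}
The following hold:
\begin{enumerate}
\item\label{t1} $\|g\|^2\ge3/4$;
\item\label{t2} $\langle f,H_0g\rangle\ge\ell\lambda\|g\|^2$;
\item\label{t3} $|\langle f,W_\alpha g\rangle|\le C(\log n)^{-23}\gamma$ for every color $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $L_i$ commute, so $1-\Pi\le H_0/\Lambda$. By Lemma \ref{lem:ext},
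\[
\|(1-\Pi)f\|\le\|f-\psi\|+\sqrt{\theta/\Lambda}\le\tfrac12 ,
\]
which gives \eqref{t1}.

Since $\Pi$ commutes with $H_0$, we have $\langle f,H_0g\rangle=\langle g,H_0g\rangle$. Since $\pi$ preserves the functions with sum zero, $g$ has sum zero in each coordinate. Thus $\langle g,L_ig\rangle\ge\lambda\|g\|^2$ for every $i$, which gives \eqref{t2}.

For \eqref{t3}, note that $\|h_\alpha\pi\|^2=\|\pi h_\alpha\pi\|\le\frac12\|\pi L\pi\|\le\Lambda/2$. For $i\ne j$ the projections $h_{\alpha,i}$ and $h_{\alpha,j}$ act on different tensor factors, so
\[
\|h_{\alpha,i}h_{\alpha,j}g\|\le\|h_\alpha\pi\|^2\le\Lambda/2 .
\]
Both sides of the inequality in \eqref{eq:W} are functions of $N_\alpha$. It follows that
\begin{equation}\label{eq:Wg}
\|W_\alpha g\|\le2\|N_\alpha(N_\alpha-1)g\|\le\ell^2\Lambda\le C(\log n)^{114}\gamma .
\end{equation}
On the other hand, $N_\alpha\le H_0/2$ and $N_\alpha\le\ell$. By Lemma \ref{lem:ext},
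\[
\|\mathbf 1_{\{N_\alpha\ge1\}}f\|\le\|N_\alpha^{1/2}f\|\le\sqrt{\theta/2}+\sqrt\ell\,\|f-\psi\|\le C(\log n)^{-137}.
\]
Since $W_\alpha=\mathbf 1_{\{N_\alpha\ge1\}}W_\alpha$, this bound and \eqref{eq:Wg} give \eqref{t3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Pair the equation $\cL f=\gamma f$ with $g$. By \eqref{eq:error} and Lemma \ref{lem:test},
\[
\gamma\|g\|^2=\langle f,\cL g\rangle=\langle f,H_0g\rangle-\sum_\alpha\langle f,W_\alpha g\rangle
\ge\ell\lambda\|g\|^2-Ck(\log n)^{-23}\gamma .
\]
Dividing by $\|g\|^2\ge3/4$, we obtain $\gamma\bigl(1+C(\log n)^{-23}\bigr)\ge\ell\lambda$. For $n\ge n_0$ this implies the claim.
\end{proof}

\subsection{Identification of the gap}

It remains to prove \eqref{eq:aldous}. Let $\mu$ have level $\ell\ge2$. If $\ell\le(\log n)^9$ we use \eqref{eq:low}, and otherwise we use \eqref{eq:all}. For $n\ge n_0$, both cases give
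\[
\gamma_\mu\ge\min\bigl\{\tfrac32\lambda,\ (\log n)^{-700}\bigr\}.
\]
If $\lambda\le(\log n)^{-700}$, the right-hand side is at least $\lambda=\gamma_{(n-1,1)}$. By \eqref{eq:gapmin}, $\gap(\chi)=\lambda$. This completes the proof of Theorem \ref{thm:gap}.\qed

\section{Mixing time of the synchronous process}\label{sec:mixproof}

In this section we prove Theorem \ref{thm:mix}.

\subsection{Upper bound}

Since $\ell\le n$, the estimate \eqref{eq:all} implies that $\gamma_\mu\ge\ell\kappa$ for every $\mu$ of level $\ell$, where
\[
\kappa=c\,\min\Bigl\{\frac\lambda{(\log n)^8},\ \frac1{n(\log n)^6}\Bigr\}.
\]
The representations of level $\ell$ are pairwise non-isomorphic and all occur in $\cT_\ell$, so their dimensions add up to at most $n^\ell$. Cauchy--Schwarz and Plancherel's formula, as in \cite{DS81}, give
\[
4\,d(t)^2\le\sum_{\mu\ne(n)}(\dim S^\mu)^2e^{-2t\gamma_\mu}\le\sum_{\ell\ge1}\bigl(n^2e^{-2t\kappa}\bigr)^\ell .
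\]
At $t=2\kappa^{-1}\log n$ the right-hand side equals $1/(n^2-1)$. Hence $t_{\rm mix}\le2\kappa^{-1}\log n$.

\subsection{Lower bound}

Let $\chi$ be any $k$-coloring. By \eqref{eq:one}, the generator has an eigenfunction $\Phi$ with mean zero and eigenvalue $-\lambda$. The distance to equilibrium does not depend on the starting permutation, so we may start at a point where $|\Phi|$ is largest. Then $e^{-\lambda t}\|\Phi\|_\infty\le2\|\Phi\|_\infty\,d(t)$, which gives $t_{\rm mix}\ge\lambda^{-1}\log2$.

Next, with probability at least $1/2$ the clocks ring at most $2kt$ times up to time $t$. On this event the process lies in a fixed set of at most $(k+1)^{2kt}$ permutations. If this number is at most $n!/8$, then $d(t)\ge3/8$. Hence $t_{\rm mix}\ge c\,n\log n$, with $c$ depending only on $k$.\qed

\section{Generalizations}\label{sec:gen}

\subsection{Refinements and the exclusion process}

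The coloring enters the proofs only through \eqref{eq:one}, the bound $k$ on the number of colors, and Lemma \ref{lem:color}. These survive when each color class is split into boundedly many classes. Taking a common refinement, we see that \emph{every} coloring with boundedly many colors can be refined to one for which Theorems \ref{thm:gap} and \ref{thm:mix} hold.

If we forget the labels and record only which sites hold the first $j$ particles, we obtain a synchronous exclusion process. For $1\le j\le n-1$, the functions on its state space form a representation that contains the trivial one exactly once and contains $S^{(n-1,1)}$. So under the hypothesis of \eqref{eq:aldous}, this process also has gap exactly $\lambda$, for every number of particles.

\subsection{Expanders}

The power of $\log n$ in Lemma \ref{lem:mask} arises because we give every cell its own address, and an address has at least of order $\log n$ bits. This is why our argument needs the relaxation time to exceed a power of $\log n$. We leave open whether every family of bounded-degree expanders has bounded colorings with $\gap(\chi)\ge c$. A positive answer would be a version of Kassabov's theorem \cite{Kas07} in which the Schreier graph is prescribed. We also do not know whether $\Delta+O(1)$ colors suffice in Theorem \ref{thm:gap}, or whether a random coloring satisfies \eqref{eq:aldous}.

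\appendix

\section{Cyclic words with distinct windows}\label{app:word}

We show that if $m\le N/2$ and $2^m\ge N^2$, then there is $\beta\in\{0,1\}^{\mathbb Z/N\mathbb Z}$ whose windows of length $m$ are all different. Both conditions hold in \S\ref{sec:col} when $n\ge n_0$. Such words are relatives of de Bruijn sequences.

Choose $\beta$ uniformly at random and fix $q\ne q'$. We claim that the $m$ equations
\[
\beta_{q+j}=\beta_{q'+j},\qquad0\le j<m,
\]
are linearly independent over $\mathbb F_2$. A dependence would give a nonempty set $J\subset\{0,\dots,m-1\}$ with $q+J=q'+J$ in $\mathbb Z/N\mathbb Z$. Then $J$ would contain a coset of a nontrivial subgroup. But no such coset fits in an arc of at most $N/2$ points, which proves the claim.

Hence the windows at $q$ and $q'$ agree with probability $2^{-m}$. Since $\binom N2 2^{-m}<1$, some $\beta$ has all its windows different.

\begin{thebibliography}{AALV09}

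\bibitem[AALV09]{AALV09}
D.~Aharonov, I.~Arad, Z.~Landau, and U.~Vazirani, \emph{The detectability lemma and quantum gap amplification}, Proc. 41st ACM Symposium on Theory of Computing (2009), 417--426.

\bibitem[Alo26]{Alo26}
G.~Alon, \emph{Spectral comparison on Specht modules and mixing of the interchange process} (2026), arXiv:2610.22151.

\bibitem[AK20]{AK20}
G.~Alon and G.~Kozma, \emph{Comparing with octopi}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2672--2685.

\bibitem[AKP25]{AKP25}
G.~Alon, G.~Kozma, and D.~Puder, \emph{On the Aldous--Caputo spectral gap conjecture for block shuffles}, Math. Proc. Cambridge Philos. Soc. \textbf{179} (2025), 259--298.

\bibitem[AM85]{AM85}
N.~Alon and V.~D. Milman, \emph{$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B \textbf{38} (1985), 73--88.

\bibitem[AAV16]{AAV16}
A.~Anshu, I.~Arad, and T.~Vidick, \emph{Simple proof of the detectability lemma and spectral gap amplification}, Phys. Rev. B \textbf{93} (2016), 205142.

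\bibitem[Bar89]{Bar89}
D.~A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. \textbf{38} (1989), 150--164.

\bibitem[Bou85]{Bou85}
J.~Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. \textbf{52} (1985), 46--52.

\bibitem[CLR10]{CLR10}
P.~Caputo, T.~M. Liggett, and T.~Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem[CQS26]{CQS26}
P.~Caputo, M.~Quattropani, and F.~Sau, \emph{Aldous' spectral gap phenomena in stochastic exchange models} (2026), arXiv:2609.10450.

\bibitem[Ces09]{Ces09}
F.~Cesi, \emph{Cayley graphs on the symmetric group generated by initial reversals have unit spectral gap}, Electron. J. Combin. \textbf{16} (2009), Note 29.

\bibitem[Che17]{Che17}
J.~P. Chen, \emph{The moving particle lemma for the exclusion process on a weighted graph}, Electron. Commun. Probab. \textbf{22} (2017), no.~47.

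\bibitem[Che26]{Che26}
J.~P. Chen, \emph{Rigidity of the moving particle lemma for the interchange process} (2026), arXiv:2611.18483.

\bibitem[DS81]{DS81}
P.~Diaconis and M.~Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem[HJ96]{HJ96}
S.~Handjani and D.~Jungreis, \emph{Rate of convergence for shuffling cards by transpositions}, J. Theoret. Probab. \textbf{9} (1996), 983--993.

\bibitem[Kar68]{Kar68}
J.~J. Karaganis, \emph{On the cube of a graph}, Canad. Math. Bull. \textbf{11} (1968), 295--296.

\bibitem[Kas07]{Kas07}
M.~Kassabov, \emph{Symmetric groups and expander graphs}, Invent. Math. \textbf{170} (2007), 327--354.

\bibitem[NN93]{NN93}
J.~Naor and M.~Naor, \emph{Small-bias probability spaces: efficient constructions and applications}, SIAM J. Comput. \textbf{22} (1993), 838--856.

\bibitem[PP20]{PP20}
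O.~Parzanchevski and D.~Puder, \emph{Aldous's spectral gap conjecture for normal sets}, Trans. Amer. Math. Soc. \textbf{373} (2020), 7067--7086.

\bibitem[Sag01]{Sag01}
B.~E. Sagan, \emph{The symmetric group}, 2nd ed., Graduate Texts in Mathematics, vol.~203, Springer, New York, 2001.

\bibitem[ST07]{ST07}
D.~A. Spielman and S.-H. Teng, \emph{Spectral partitioning works: planar graphs and finite element meshes}, Linear Algebra Appl. \textbf{421} (2007), 284--305.

\end{thebibliography}

\end{document}
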